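\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{NN}[thm]{}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\Oi}{\mathcal O_\infty}
\newcommand{\Her}{\operatorname{Her}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Prim}{\operatorname{Prim}}

\title{Purely infinite rings and purely infinite $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be a separable $C^*$-algebra. We show that $A$ is a purely infinite ring if and only if it is a purely infinite $C^*$-algebra and its primitive ideal space is locally noetherian. In particular, the two notions differ, already for $C([0,1])\otimes\Oi$. On the other hand, an arbitrary $C^*$-algebra is purely infinite if and only if its ultrapower is a purely infinite ring. Let $R$ be a ring with an s-unital ideal $I$. We also show that $R$ is properly purely infinite if and only if $I$ and $R/I$ are. These results settle two questions left open by Aranda Pino, Goodearl, Perera and Siles Molina.
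\end{abstract}

\section{Introduction}

For unital simple $C^*$-algebras, pure infiniteness in the sense of Cuntz (\cite{Cu}) is a property of the underlying ring: the algebra is not $\mathbb C$, and for every $a\ne0$ the equation $xay=1$ has a solution. Ara, Goodearl and Pardo (\cite{AGP}) developed the corresponding theory of simple rings. For non-simple $C^*$-algebras the definition is due to Kirchberg and R{\o}rdam (\cite{KR1}). It uses Cuntz comparison, and so it involves norm limits. Their weak and strong variants (\cite{KR2}) are now much better understood. By \cite{OAI}, every purely infinite $C^*$-algebra is strongly purely infinite, and so is every exact weakly purely infinite $C^*$-algebra.

Aranda Pino, Goodearl, Perera and Siles Molina (\cite{AGPS}) carried the non-simple theory over to rings, replacing approximate factorizations by exact ones. They call a ring $R$ purely infinite if no quotient of $R$ is a division ring and every finite sum $\sum_i x_iay_i$ can be written as a single product $xay$. They call $R$ properly purely infinite if $a\oplus a$ factors through $a$ for every $a\in R$.

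Two basic questions were left open in \cite{AGPS}. It is shown there that a $C^*$-algebra which is purely infinite as a ring is purely infinite in the sense of \cite{KR1}. The first question is whether the converse holds, that is, whether the algebraic theory contains the analytic one, as it does in the unital simple case. The second question concerns extensions. Extensions of purely infinite $C^*$-algebras are purely infinite (Theorem 4.19 of \cite{KR1}). For properly purely infinite rings the analogous statement is obtained in \cite{AGPS} under additional hypotheses, and it is asked whether it holds for every s-unital ideal in an s-unital ring.

We answer the second question in the affirmative (Theorem \ref{Text}). No idempotents are needed, and only the ideal has to be s-unital.

The answer to the first question is negative, and we determine exactly when the converse holds for separable algebras. A separable purely infinite $C^*$-algebra $A$ is a purely infinite ring if and only if $\Prim(A)$ is locally noetherian (Theorem \ref{Tmain}). It is a properly purely infinite ring if and only if $\Prim(A)$ is noetherian, or equivalently, all ideals of the ring $A$ are closed (Theorem \ref{Tproper}). Thus neither nuclearity nor absorption of $\Oi$ helps. Nevertheless, the analytic notion has a ring-theoretic description. Using \cite{OAI}, we observe that a $C^*$-algebra is purely infinite precisely when its ultrapower is a purely infinite ring (Theorem \ref{Tultra}).

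The obstruction comes from homogeneity. An exact identity $a\oplus a=xay$ may be rescaled in each quotient, however small the image of $a$ is there. Along a strictly increasing chain of ideals, the rescaled images of a generic element range over too many possibilities for one pair $(x,y)$ in a separable algebra to serve them all. When $\Prim(A)$ is locally noetherian, the spectral cut-downs of $|a|$ can be replaced by mutually orthogonal projections, and approximate comparisons can then be summed to an exact factorization.

Section 2 fixes the notation and records some facts about Cuntz comparison. Section 3 is purely algebraic and treats extensions. The category argument is given in Section 4, and the exact factorization in Section 5. The main results on $C^*$-algebras are collected in Section 6.

\section{Preliminaries}

\begin{df}\label{Dring}
Let $R$ be a ring, not necessarily unital, with unitization $R^+$. For rectangular matrices $a,b$ over $R$, write $b\preceq a$ if $b=xay$ for some matrices $x,y$ over $R$. Write $a^{(n)}$ for the block diagonal sum of $n$ copies of $a$, and $RaR$ for the set of finite sums $\sum_i x_iay_i$ with $x_i,y_i\in R$.

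Following \cite{AGPS}, $R$ is a \emph{purely infinite ring} if no quotient of $R$ is a division ring and $b\preceq a$ whenever $a\in R$ and $b\in RaR$. It is a \emph{properly purely infinite ring} if $a\oplus a\preceq a$ for all $a\in R$.

The ring $R$ is \emph{s-unital} if $a\in Ra\cap aR$ for all $a\in R$. In this case, for each finite set $F\subset R$ there are $u,v\in R$ with $ua=a=av$ for all $a\in F$ (\cite{To}).
\end{df}

\begin{NN}\label{Nrules}
The relation $\preceq$ is transitive and compatible with $\oplus$. If $b\preceq a$ and $c=xby$ for matrices $x,y$ over $R^+$, then $c\preceq a$.

Suppose that $a\oplus a\preceq a$. By induction, $a^{(n)}\preceq a$ for all $n\ge1$. If all entries of a matrix $b$ lie in the ideal generated by the entries of $a$, then $b=xa^{(n)}y$ for some $n$ and some matrices $x,y$ over $R^+$. Hence $b\preceq a$. Since $1\oplus1\not\preceq1$ in a division ring, it follows that properly purely infinite rings are purely infinite.
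\end{NN}

\begin{df}\label{DCstar}
Let $A$ be a $C^*$-algebra. For $a\in A$, let $\Id(a)$ be the closed ideal generated by $a$. For $c\in A_+$, put $\Her(c)=\overline{cAc}$. For $\ep>0$, let $f_\ep(t)=\min\{1,(2t/\ep-1)_+\}$. Note that $f_{\ep/2}f_\ep=f_\ep$.

For positive matrices $a,b$ over $A$, write $b\lesssim a$ if $b$ is a norm limit of matrices $z^*az$. A positive matrix $a$ is \emph{properly infinite} if $a\oplus a\lesssim a$. We allow $a=0$.

One says that $A$ is a \emph{purely infinite $C^*$-algebra} if it has no characters and $b\lesssim a$ whenever $a,b\in A_+$ and $b\in\Id(a)$. This holds if and only if every positive element of $A$ is properly infinite, and it passes to $M_n(A)$ (Theorems 4.16 and 4.23 of \cite{KR1}). In such an algebra, every projection $p$ dominates an infinite sequence of mutually orthogonal projections equivalent to $p$. One says that $A$ is \emph{weakly purely infinite} if there is an $n$ such that $a^{(n)}$ is properly infinite for all $a\in A_+$.
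\end{df}

\begin{NN}\label{Nnoeth}
A topological space is \emph{noetherian} if every increasing sequence of open sets is eventually constant. It is \emph{locally noetherian} if it is covered by open noetherian subspaces. Subspaces and finite unions of noetherian spaces are noetherian. So every compact subset of a locally noetherian space is noetherian. (Compact sets are not assumed to be Hausdorff.)

Open subsets of $\Prim(A)$ correspond to closed ideals of $A$. For $a\in A$ and $t>0$, the ideal $\Id((|a|-t)_+)$ corresponds to $\{P:\|a+P\|>t\}$, and the set $\{P:\|a+P\|\ge t\}$ is compact (3.3.7 of \cite{Di}). Consequently, $\Prim(A)$ is locally noetherian if and only if, for all $c\in A_+$ and $t>0$, the closed ideals contained in $\Id((c-t)_+)$ satisfy the ascending chain condition.
\end{NN}

Part (1) of the next lemma is due to \cite{AGPS}. We include the short proof.

\begin{lem}\label{Leasy}
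Let $A$ be a $C^*$-algebra.

{\rm(1)} If $A$ is a purely infinite ring, then it is a purely infinite $C^*$-algebra.

{\rm(2)} If $A$ has no characters, then no ring quotient of $A$ is a division ring.
\end{lem}

\begin{proof}
(1) Clearly $A$ has no characters. Let $a,b\in A_+$ with $b\in\Id(a)$. Then $b$ is a limit of elements $z\in AaA$. Each of them has the form $z=xay$, so $z^*z\le\|x\|^2y^*a^2y\lesssim a$. Therefore $b^2\lesssim a$, and $b\lesssim a$.

(2) Suppose that $M$ is a ring ideal and that $A/M$ is a division ring with identity $u+M$. For $m\in M$ and $\lambda\in\mathbb C$,
\[
\lambda m=(\lambda m-(\lambda m)u)+m(\lambda u)\in M.
\]
Thus $M$ is a maximal modular ideal of the Banach algebra $A$, and so it is closed. By the Gelfand--Mazur theorem, $A/M\cong\mathbb C$, a contradiction.
\end{proof}

\begin{lem}\label{Lexact}
Let $A$ be a purely infinite $C^*$-algebra and $c\in A_+$. Let $f,g\in\Id(c)$ be positive contractions with $gf=f$. Then, for every $n\ge1$, there are $s_1,\dots,s_n\in A$ such that $s_i^*s_j=\delta_{ij}f$ and $s_is_i^*\in\Her(c)$.
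\end{lem}

\begin{proof}
We have $g^{(n)}\lesssim c^{(n)}\lesssim c$. By Proposition 2.4 of \cite{Ro}, there are $z_1,\dots,z_n\in A$ with $z_i^*cz_j=\delta_{ij}(g-1/2)_+$. Since $(g-1/2)_+f^{1/2}=\frac12f^{1/2}$, we may take $s_i=\sqrt2\,c^{1/2}z_if^{1/2}$.
\end{proof}

The following is essentially known (see Section 2 of \cite{PR}). The proof uses the scaling elements of Blackadar and Cuntz (\cite{BC}).

\begin{lem}\label{Lproj}
Let $A$ be a purely infinite $C^*$-algebra and $c\in A_+$. Suppose that $\Id(c)=\Id((c-\ep)_+)$ for some $\ep>0$. Then there is a projection $p\in\Her(c)$ with $\Id(p)=\Id(c)$.
\end{lem}

\begin{proof}
Put $f=f_\ep(c)$. Apply Lemma \ref{Lexact} to $(c-\ep)_+$, $f$ and $g=f_{\ep/2}(c)$. We obtain $s,t\in A$ with
\[
s^*s=t^*t=f,\qquad s^*t=0,\qquad ss^*,\ tt^*\in\Her((c-\ep)_+).
\]
Then $s,t\in\Her(c)$, $fs=s$ and $ft=t$. It follows that $v=s+(1-f)^{1/2}$ is an isometry in $1+\Her(c)$ and that $v^*t=0$. So $p=1-vv^*$ is a projection in $\Her(c)$ with $pt=t$. Hence $f=t^*pt\in\Id(p)$, and $\Id(p)\supset\Id((c-\ep)_+)=\Id(c)$.
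\end{proof}

\section{Extensions}

In this section we solve the extension problem. We first pass from elements to matrices (compare the results on matrix rings in \cite{AGPS}).

\begin{lem}\label{Lmatrix}
Let $I$ be an s-unital properly purely infinite ring. Then $m\oplus m\preceq m$ for every $m\in M_n(I)$ and every $n\ge1$.
\end{lem}

\begin{proof}
Choose $u,v\in I$ with $u^{(n)}m=m=mv^{(n)}$. By \ref{Nrules}, there are columns $x_1,x_2$ and rows $y_1,y_2$ over $I$ with $u^{(n)}=x_1uy_1$ and $v^{(n)}=x_2vy_2$. Put $m_0=uy_1mx_2v\in I$. Then $m=x_1m_0y_2$, and so
\[
m\oplus m\preceq m_0\oplus m_0\preceq m_0\preceq m.\qedhere
\]
\end{proof}

As for $C^*$-algebras (Theorem 4.19 of \cite{KR1}), we will split an element into a part controlled by the quotient and a part in the ideal. Orthogonal complements are not available in a ring. Instead we lift a third copy of the element from the quotient, and use it to build a $2\times2$ matrix over the ideal which absorbs all the errors.

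\begin{thm}\label{Text}
Let $R$ be a ring and let $I$ be an ideal of $R$ which is s-unital. Then $R$ is properly purely infinite if and only if both $I$ and $R/I$ are.
\end{thm}

\begin{proof}
Suppose that $R$ is properly purely infinite. Then so is $R/I$. Let $a\in I$. Write $x_iay_j=\delta_{ij}a$ with $x_i,y_j\in R$, $i,j=1,2$, and choose $u,v\in I$ with $ua=a=av$. Then $(ux_iu)a(vy_jv)=\delta_{ij}a$. So $I$ is properly purely infinite.

For the converse, fix $a\in R$, and let $J=R^+aR^+$ be the ideal generated by $a$. We first note:
\begin{equation}\label{Elocal}
\text{for each }c\in I\cap J\text{ there are }e',f'\in I\text{ with }c\in I(e'af')I.
\end{equation}
Indeed, write $c=\sum_l r_las_l$ with $r_l,s_l\in R^+$, and choose $u,v\in I$ with $c=ucv$. The elements $ur_l$ and $s_lv$ lie in $I$. It suffices to choose $e',f'\in I$ with $ur_le'=ur_l$ and $f's_lv=s_lv$ for all $l$.

Since $R/I$ is properly purely infinite, there are $x_i,y_j\in R$ such that
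\[
c_{ij}:=x_iay_j-\delta_{ij}a\in I\cap J,\qquad 1\le i,j\le3.
\]
By \eqref{Elocal}, choose $e_0,f_0\in I$ with
\begin{equation}\label{Ec33}
c_{33}\in I(e_0af_0)I.
\end{equation}
The elements $c_{ij}$, $x_iaf_0$ and $e_0ay_j$ all lie in $I$. So there are $e,f\in I$ such that, for all $i,j$,
\begin{equation}\label{Ekill}
(1-e)c_{ij}=c_{ij}(1-f)=0,\qquad (1-e)x_iaf_0=0,\qquad e_0ay_j(1-f)=0.
\end{equation}
Put $a_1=(1-e)a(1-f)$ and $a_0=a-a_1$. Then $a_0\in I\cap J$. By \eqref{Elocal} again, choose $e_1,f_1\in I$ with
\begin{equation}\label{Ea0}
a_0\in I(e_1af_1)I.
\end{equation}
Define a column and a row over $R$ by
\[
X=\begin{pmatrix}(1-e)x_1\\ (1-e)x_2\\ e_0\\ e_1x_3\end{pmatrix},\qquad
Y=\begin{pmatrix}y_1(1-f)& y_2(1-f)& f_0& y_3f_1\end{pmatrix}.
\]
By \eqref{Ekill},
\begin{equation}\label{EXaY}
XaY=a_1\oplus a_1\oplus m,\quad\text{where}\quad
m=\begin{pmatrix}e_0af_0& e_0ay_3f_1\\ e_1x_3af_0& e_1(a+c_{33})f_1\end{pmatrix}\in M_2(I).
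\end{equation}

Let $L$ be the ideal of $I$ generated by the entries of $m$. By \eqref{Ec33}, $c_{33}\in L$. The lower right entry of $m$ then gives $e_1af_1\in L$, and so $a_0\in L$ by \eqref{Ea0}. By Lemma \ref{Lmatrix} and \ref{Nrules}, $a_0\oplus a_0\preceq m$. Together with \eqref{EXaY}, this yields
\[
a_1\oplus a_1\oplus a_0\oplus a_0\preceq a.
\]
Since $a=a_1+a_0$, the matrix $a\oplus a$ is obtained from the left side by multiplying on both sides by integer matrices. Therefore $a\oplus a\preceq a$.
\end{proof}

\section{Generic elements}

We now turn to $C^*$-algebras. The goal of this section is Theorem \ref{Tgeneric}. Its mechanism is visible in a small example.

\begin{exm}\label{Eseq}
Let $A=C(\mathbb N\cup\{\infty\})\otimes\Oi$. This is a purely infinite $C^*$-algebra, as is every algebra of the form $B\otimes\Oi$ (Proposition 4.5 of \cite{KR1}). Let $(u_k)$ be a sequence of unitaries in $\Oi$ such that every unitary is the limit of a subsequence. Define $a\in A$ by $a(k)=u_k/k$ and $a(\infty)=0$.

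Suppose that $x_iay_j=\delta_{ij}a$ for some $x_i,y_j\in A$, $i,j=1,2$. Evaluate at $k$, multiply by $k$, and pass to subsequences. As the unitaries span $\Oi$, we get
\[
x_i(\infty)\,z\,y_j(\infty)=\delta_{ij}z\qquad\text{for all }z\in\Oi.
\]
Taking $z=1$ gives $x_i(\infty)y_i(\infty)=1$. Taking $z=y_1(\infty)x_2(\infty)$, $i=1$ and $j=2$ then gives $1=0$. Thus $a\oplus a\not\preceq a$. If $s_1,s_2\in A$ are isometries with orthogonal ranges, it follows that $s_1as_1^*+s_2as_2^*$ is not of the form $xay$. So $A$ is not a purely infinite ring.
\end{exm}

\begin{lem}\label{Lrank}
Let $B$ be a $C^*$-algebra and let $E\subset B$ be a nonzero hereditary $C^*$-subalgebra. Let $x\in M_{n+1,n}(B)$ and $y\in M_{n,n+1}(B)$. Then the linear map
\[
\Phi:E\to M_{n+1}(B),\qquad \Phi(a)=xa^{(n)}y-a^{(n+1)},
\]
has norm at least one.
\end{lem}

\begin{proof}
Let $\pi$ be an irreducible representation of $B$ on $H$ with $\pi(E)\ne0$. Since $E$ is hereditary, $\pi(E)$ acts irreducibly on $H_0=\overline{\pi(E)H}$, and it vanishes on $H_0^\perp$. Let $T$ be the projection onto a line in $H_0$. By Kaplansky's density theorem, $T$ is a strong limit of a net $\pi(a_\lambda)$ with $a_\lambda$ in the unit ball of $E$. Hence
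\[
\|\pi(x)T^{(n)}\pi(y)-T^{(n+1)}\|\le\|\Phi\|.
\]
The operator $\pi(x)T^{(n)}\pi(y)$ has rank at most $n$. So it vanishes on some unit vector in the range of $T^{(n+1)}$, and the left side is at least one.
\end{proof}

\begin{thm}\label{Tgeneric}
Let $A$ be a separable $C^*$-algebra and let $I_1\subset I_2\subset\cdots$ be closed ideals of $A$. Let $E$ be a hereditary $C^*$-subalgebra of $A$ which is contained in $\overline{\bigcup_kI_k}$ but not in any $I_k$. Then
\[
\{a\in E:\ a^{(n+1)}\preceq a^{(n)}\text{ over $A$, for some }n\ge1\}
\]
is a meagre subset of $E$.
\end{thm}

\begin{proof}
Let $\pi_k$ denote the quotient map $A\to A/I_k$ and its matrix amplifications. If $e\in E_+$ and $\ep>0$, then $\|\pi_k(e)\|<\ep$ for large $k$, and so $(e-\ep)_+\in E\cap I_k$. Hence $\bigcup_k(E\cap I_k)$ is dense in $E$.

For each $n$, fix a countable dense subset $S_n$ of $M_{n+1,n}(A)\times M_{n,n+1}(A)$. For $(x,y)\in S_n$, put
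\[
Z_{x,y}=\bigl\{a\in E:\ \|\pi_k(xa^{(n)}y-a^{(n+1)})\|\le\tfrac12\|\pi_k(a)\|\text{ for all }k\bigr\}.
\]
This is a closed subset of $E$. Suppose that $a\in E$ and $a^{(n+1)}=x'a^{(n)}y'$. Choose $(x,y)\in S_n$ with
\[
\|x-x'\|\,\|y\|+\|x'\|\,\|y-y'\|\le1/2.
\]
Since $xa^{(n)}y-a^{(n+1)}=(x-x')a^{(n)}y+x'a^{(n)}(y-y')$, we have $a\in Z_{x,y}$. It therefore suffices to show that each $Z_{x,y}$ has empty interior.

Otherwise $Z_{x,y}$ has an interior point $a_0\in E\cap I_k$ for some $k$. Given $a\in E$, we have $a_0+ta\in Z_{x,y}$ for small $t>0$. As $\pi_k(a_0+ta)=t\pi_k(a)$, division by $t$ gives
\[
\|\pi_k(x)\pi_k(a)^{(n)}\pi_k(y)-\pi_k(a)^{(n+1)}\|\le\tfrac12\|\pi_k(a)\|\qquad\text{for all }a\in E.
\]
But $\pi_k(E)$ is a nonzero hereditary $C^*$-subalgebra of $A/I_k$. This contradicts Lemma \ref{Lrank}.
\end{proof}

\section{Factorization}

In this section we prove the exact factorization in Theorem \ref{Tfactor}. Separability is not used.

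\begin{NN}\label{Nsetup}
Let $A$ be a purely infinite $C^*$-algebra such that $\Prim(A)$ is locally noetherian. Fix $a\in A$ with $\|a\|\le1$. For $k\ge1$, put
\[
B_k=\Her((|a|-2^{-k})_+)\qquad\text{and}\qquad I_k=\Id((|a|-2^{-k})_+).
\]
Both sequences are increasing. If $c\in(I_k)_+$, then the sequence of ideals $\Id((c-1/n)_+)$ is eventually constant, by \ref{Nnoeth}. So Lemma \ref{Lproj} applies to $c$.
\end{NN}

\begin{lem}\label{Lorth}
In the setting of \ref{Nsetup}, there are mutually orthogonal projections $q_k\in B_k$ with $\Id(q_k)=I_k$, $k\ge1$.
\end{lem}

\begin{proof}
We construct inductively projections $q_k,r_k\in B_k$, each generating $I_k$, such that $q_1,\dots,q_k,r_k$ are mutually orthogonal. Suppose that this has been done for the indices less than $k$. Put $Q=\sum_{i<k}q_i$ and
\[
c=(1-Q)(|a|-2^{-k})_+(1-Q).
\]
Since $Q\in B_k$, we have $c\in B_k$.

We claim that $\Id(c)=I_k$. This is clear if $k=1$. If $k\ge2$, then $r_{k-1}\in B_{k-1}$ is orthogonal to $Q$, and so
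\[
r_{k-1}cr_{k-1}=r_{k-1}(|a|-2^{-k})_+r_{k-1}\ge2^{-k}r_{k-1}.
\]
Thus $Q\in I_{k-1}=\Id(r_{k-1})\subset\Id(c)$. It follows that $(|a|-2^{-k})_+-c\in\Id(c)$, which proves the claim.

By Lemma \ref{Lproj}, there is a projection $p\in\Her(c)\subset B_k$ which generates $I_k$. It is orthogonal to $Q$. Let $q_k$ and $r_k$ be two orthogonal subprojections of $p$, both equivalent to $p$.
\end{proof}

Fix such projections, and put $Q_k=q_1+\cdots+q_k$ and $d=\sum_{k\ge1}2^{-k}q_k\in A$.

\begin{lem}\label{Lleft}
Suppose that $x'\in A$ and $\lim_k\|x'(1-Q_k)\|=0$. Then $x'd=xa$ for some $x\in A$.
\end{lem}

\begin{proof}
Let $\chi_k\in A^{**}$ be the spectral projection of $|a|$ for the interval $(2^{-k},\infty)$. Then $Q_k\le\chi_k$. Since $\sum_{k:\,2^{-k}<t}4^{-k}\le\frac43t^2$ for $t\ge0$,
\begin{equation}\label{Edom}
d^2=\sum_k4^{-k}q_k\le\sum_k4^{-k}\chi_k\le\tfrac43\,a^*a.
\end{equation}
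Let $g_k(t)=1/\max\{t,4^{-k}\}$ and put $z_k=dQ_kg_k(a^*a)a^*\in A$. From $Q_k\le\chi_k$ we get
\[
z_ka=dQ_k\qquad\text{and}\qquad Q_kz_l=z_k\quad(l\ge k).
\]
By \eqref{Edom},
\[
\|z_k\|^2\le\tfrac43\,\|a\,g_k(a^*a)\,a^*a\,g_k(a^*a)\,a^*\|\le\tfrac43\sup_{t\ge0}\,(tg_k(t))^2=\tfrac43.
\]
For $l\ge k$ we have $x'z_l-x'z_k=x'(1-Q_k)z_l$. So $x'z_k$ converges to some $x\in A$, and $xa=\lim_kx'dQ_k=x'd$.
\end{proof}

\begin{thm}\label{Tfactor}
Let $A$, $a$ and $I_k$ be as in \ref{Nsetup}. Suppose that $b\in A$ and
\begin{equation}\label{Esmall}
\lim_{k\to\infty}2^k\|b+I_k\|=0.
\end{equation}
Then $b=xay$ for some $x,y\in A$.
\end{thm}

\begin{proof}
We may assume that $\|b\|\le1$. Choose continuous functions $h_m\ge0$ on $[0,1]$, $m\ge0$, such that $h_m$ vanishes outside $[2^{-m-1},2^{-m+1}]$ and $\sum_mh_m^2=1$ on $(0,1]$. Then $b=\sum_mbh_m(|b|)^2$ in norm.

Let $k(m)$ be the least $k\ge1$ with $\|b+I_k\|\le2^{-m-2}$. For each fixed $N$, \eqref{Esmall} gives $\|b+I_{m-N}\|\le2^{-m-2}$ for all large $m$. Therefore $m-k(m)\to\infty$, that is,
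\[
\gamma_m:=2^{(k(m)-m)/2}\to0.
\]

Each $q_k$ dominates infinitely many mutually orthogonal projections equivalent to $q_k$. So there are mutually orthogonal projections $e_m\le q_{k(m)}$ with $\Id(e_m)=I_{k(m)}$. The element $f_{2^{-m-1}}(|b|)$ belongs to $I_{k(m)}$ and acts as a unit on $h_m(|b|)$. By Lemma \ref{Lexact}, there is $w_m\in e_mA$ with $w_m^*w_m=h_m(|b|)^2$. Then
\begin{equation}\label{Ew}
w_m^*w_l=\delta_{ml}\,h_m(|b|)^2\qquad\text{and}\qquad dw_m=2^{-k(m)}w_m.
\end{equation}
For any nonempty finite set $S$ of indices, \eqref{Ew} gives
\begin{align*}
\Bigl\|\sum_{m\in S}\gamma_mw_m\Bigr\|^2&\le\sup_{0\le t\le1}\sum_{m\in S}\gamma_m^2h_m(t)^2\le\max_{m\in S}\gamma_m^2,\\
\Bigl\|\sum_{m\in S}2^m\gamma_mbw_m^*\Bigr\|^2&\le\sup_{0\le t\le1}\sum_{m\in S}4^m\gamma_m^2t^2h_m(t)^2\le4\max_{m\in S}\gamma_m^2.
\end{align*}
Hence the series $y=\sum_m\gamma_mw_m$ and $x'=\sum_m2^m\gamma_mbw_m^*$ converge in $A$. By \eqref{Ew},
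\[
x'dy=\sum_m2^{m-k(m)}\gamma_m^2\,bh_m(|b|)^2=b.
\]
Every partial sum of the series for $x'$ lies in some $AQ_k$. Thus $\|x'(1-Q_k)\|\to0$. By Lemma \ref{Lleft}, $x'd=xa$ for some $x\in A$, and $b=xay$.
\end{proof}

\section{Characterizations}

\begin{thm}\label{Tmain}
Let $A$ be a separable $C^*$-algebra. The following are equivalent.

{\rm(1)} $A$ is a purely infinite ring.

{\rm(2)} $A$ is a purely infinite $C^*$-algebra and $\Prim(A)$ is locally noetherian.

\noindent The implication {\rm(2)} $\Rightarrow$ {\rm(1)} holds without separability.
\end{thm}

\begin{proof}
(1) $\Rightarrow$ (2). By Lemma \ref{Leasy}, $A$ is a purely infinite $C^*$-algebra. Suppose that $\Prim(A)$ is not locally noetherian. By \ref{Nnoeth}, there are $c\in A_+$, $\ep>0$, and closed ideals
\[
J_1\subsetneq J_2\subsetneq\cdots\subset\Id((c-\ep)_+).
\]
Put $D=\Her((c-\ep)_+)$ and $E=D\cap\overline{\bigcup_kJ_k}$. Since $D$ is full in $\Id((c-\ep)_+)$, the map $J\mapsto D\cap J$ is injective on the closed ideals of the latter. So $E$ is not contained in any $J_k$. By Theorem \ref{Tgeneric} and the Baire category theorem, there is $a\in E$ with $a\oplus a\not\preceq a$.

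By Lemma \ref{Lexact}, there are $s_1,s_2\in A$ with $s_i^*s_j=\delta_{ij}f_\ep(c)$. By (1),
\[
s_1as_1^*+s_2as_2^*=xay
\]
for some $x,y\in A$. Since $f_\ep(c)$ acts as a unit on $D$, we get $(s_i^*x)a(ys_j)=\delta_{ij}a$. This contradicts the choice of $a$.

(2) $\Rightarrow$ (1). By Lemma \ref{Leasy}, no quotient of the ring $A$ is a division ring. Let $b=\sum_{i=1}^nx_iay_i$, where we may assume that $\|a\|\le1$. Let $I_k$ be as in \ref{Nsetup}. By Theorem \ref{Tfactor}, it suffices to verify \eqref{Esmall}.

Let $\eta>0$. The set
\[
K=\bigcup_{i=1}^n\{P\in\Prim(A):\|x_i+P\|\ge\eta\}
\]
is compact, and hence noetherian. So the increasing sequence of relatively open sets $\{P\in K:\|a+P\|>2^{-k}\}$ is constant from some index $k_0$ on. In other words, if $P\in K$ and $\|a+P\|\le2^{-k_0}$, then $a\in P$.

Let $k\ge k_0$, and let $P$ be a primitive ideal containing $I_k$. Then $\|a+P\|\le2^{-k}$. If $P\in K$, then $a\in P$, and so $b\in P$. If $P\notin K$, then $\|b+P\|\le\eta2^{-k}\sum_i\|y_i\|$. Taking the supremum over $P$, we obtain
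\[
2^k\|b+I_k\|\le\eta\sum_{i=1}^n\|y_i\|\qquad\text{for all }k\ge k_0.
\]
As $\eta$ is arbitrary, \eqref{Esmall} holds.
\end{proof}

Condition (2) in the next theorem is the ring analogue of weak pure infiniteness. We use the following result of Elliott and Rouzbehani (\cite{ER}; see also Corollary 2.5 of \cite{NTV}): a weakly purely infinite $C^*$-algebra whose primitive ideal space has a basis of compact open sets is purely infinite.

\begin{thm}\label{Tproper}
Let $A$ be a separable $C^*$-algebra. The following are equivalent.

{\rm(1)} $A$ is a properly purely infinite ring.

{\rm(2)} There is $n\ge1$ such that $a^{(2n)}\preceq a^{(n)}$ for all $a\in A$.

{\rm(3)} $A$ is a purely infinite $C^*$-algebra and $\Prim(A)$ is noetherian.

{\rm(4)} $A$ is a purely infinite $C^*$-algebra and every two-sided ideal of the ring $A$ is closed.
\end{thm}

\begin{proof}
Clearly (1) implies (2). Assume (2). Then $a^{(n+1)}\preceq a^{(n)}$ for all $a\in A$. If $A$ had a strictly increasing sequence of closed ideals, we could apply Theorem \ref{Tgeneric} with $E$ the closure of their union, and contradict the Baire category theorem. So $\Prim(A)$ is noetherian. In particular, all its open subsets are compact. For $a\in A_+$, the relation $a^{(2n)}\preceq a^{(n)}$ implies $a^{(2n)}\lesssim a^{(n)}$, as in the proof of Lemma \ref{Leasy}. Thus $A$ is weakly purely infinite, and (3) follows from the result quoted above.

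Assume (3). For a contraction $a\in A$, the ideals $I_k$ of \ref{Nsetup} are eventually equal to $\Id(a)$. So Theorem \ref{Tfactor} gives
\begin{equation}\label{Eideal}
\Id(a)=\{xay:x,y\in A\}\qquad\text{for all }a\in A.
\end{equation}
The algebra $M_2(A)$ also satisfies (3). Applying \eqref{Eideal} there to $a\oplus0$, we get $a\oplus a\preceq a$. This proves (1).

To deduce (4) from (3), let $J$ be an ideal of the ring $A$. By the chain condition, there is a maximal member $J_0$ among the closed ideals contained in $J$. For $a\in J$, the closed ideal $J_0+\Id(a)$ is contained in $J$ by \eqref{Eideal}. Hence $a\in J_0$, and $J=J_0$ is closed.

Finally, (4) implies (3). Indeed, by the Baire category theorem, the union of a strictly increasing sequence of closed ideals is never closed.
\end{proof}

\begin{cor}\label{Cexamples}
{\rm(1)} Let $X$ be a second countable locally compact Hausdorff space. Then $C_0(X)\otimes\Oi$ is a purely infinite ring if and only if $X$ is discrete. It is a properly purely infinite ring if and only if $X$ is finite.

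{\rm(2)} If a separable $C^*$-algebra is a purely infinite ring, then each of its closed ideals is generated by projections.

{\rm(3)} Among separable $C^*$-algebras, both ring properties pass to hereditary $C^*$-subalgebras and are invariant under stable isomorphism.
\end{cor}

\begin{proof}
Part (1) follows from Theorems \ref{Tmain} and \ref{Tproper}, since a noetherian Hausdorff space is finite. Part (2) follows from Theorem \ref{Tmain} and Lemma \ref{Lorth}. For (3), purely infinite $C^*$-algebras have these permanence properties (Proposition 4.17 and Theorem 4.23 of \cite{KR1}), and the primitive ideal space is replaced by an open subset of itself.
\end{proof}

For the last theorem we need two results on strong pure infiniteness. First, if every positive element of a $C^*$-algebra $A$ is properly infinite, then $A$ is strongly purely infinite (Theorem 1.1 of \cite{OAI}). Second, if $A$ is strongly purely infinite, $(c_{ij})\in M_2(A)_+$ and $\eta>0$, then there are \emph{contractions} $s_1,s_2\in A$ with
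\begin{equation}\label{Espi}
\|s_i^*c_{ij}s_j-\delta_{ij}c_{ii}\|\le\eta,\qquad i,j=1,2
\end{equation}
(Corollary 7.22 of \cite{KR2}; see also Remarks 3.2 of \cite{KS}).

\begin{thm}\label{Tultra}
Let $A$ be any $C^*$-algebra and let $A_\omega$ be its norm ultrapower with respect to a free ultrafilter $\omega$ on $\mathbb N$. The following are equivalent.

{\rm(1)} $A$ is a purely infinite $C^*$-algebra.

{\rm(2)} $A_\omega$ is a properly purely infinite ring.

{\rm(3)} $A_\omega$ is a purely infinite ring.
\end{thm}

\begin{proof}
Assume (1). Let $a\in A$ and $\eta>0$. Choose contractions $s_1,s_2$ as in \eqref{Espi}, with $c_{ij}=|a|$ for all $i,j$. The contraction $u=a(a^*a+\eta^2)^{-1/2}\in A$ satisfies
\[
\|u^*a-|a|\|\le\eta\qquad\text{and}\qquad\|u|a|-a\|\le\eta.
\]
So $x_i=us_i^*u^*$ and $y_j=s_j$ are contractions with $\|x_iay_j-\delta_{ij}a\|\le3\eta$.

Now let $(a_k)$ be a bounded sequence in $A$, and apply this to $a_k$ with $\eta=1/k$. The resulting sequences of contractions define elements of $A_\omega$ which satisfy the required identities exactly. This proves (2).

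By \ref{Nrules}, (2) implies (3). If (3) holds, then $A_\omega$ is a purely infinite $C^*$-algebra by Lemma \ref{Leasy}. Thus $a\oplus a\lesssim a$ over $A_\omega$ for every $a\in A_+$. Taking coordinates of representing sequences gives the same relation over $A$. So (1) holds.
\end{proof}

\begin{rem}
Separability cannot be omitted from Theorems \ref{Tmain} and \ref{Tproper}. The ultrapower of $C([0,1])\otimes\Oi$ is a unital properly purely infinite ring, by Theorem \ref{Tultra}. In it, the central elements $(t-1/k)_+$ generate a strictly increasing sequence of closed ideals.

Example \ref{Eseq} also shows that extensions of purely infinite rings need not be purely infinite. The algebra there is an extension of $\Oi$ by $C_0(\mathbb N)\otimes\Oi$, and both are purely infinite rings by Corollary \ref{Cexamples}. This is consistent with Theorem \ref{Text}, since that ideal is neither s-unital nor properly purely infinite.

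Finally, the equivalence of (1) and (2) in Theorem \ref{Tproper} concerns exact factorizations only. It does not decide whether non-exact weakly purely infinite $C^*$-algebras are purely infinite, which is the remaining part of Question 9.5 of \cite{KR2}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AGP} P. Ara, K. R. Goodearl and E. Pardo, \emph{$K_0$ of purely infinite simple regular rings}, $K$-Theory \textbf{26} (2002), 69--100.

\bibitem{AGPS} G. Aranda Pino, K. R. Goodearl, F. Perera and M. Siles Molina, \emph{Non-simple purely infinite rings}, Amer. J. Math. \textbf{132} (2010), 563--610; arXiv:0806.4156.

\bibitem{BC} B. Blackadar and J. Cuntz, \emph{The structure of stable algebraically simple $C^*$-algebras}, Amer. J. Math. \textbf{104} (1982), 813--822.

\bibitem{Cu} J. Cuntz, \emph{$K$-theory for certain $C^*$-algebras}, Ann. of Math. (2) \textbf{113} (1981), 181--197.

\bibitem{Di} J. Dixmier, \emph{$C^*$-algebras}, North-Holland, Amsterdam, 1977.

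\bibitem{ER} G. A. Elliott and M. Rouzbehani, \emph{Weakly purely infinite $C^*$-algebras with topological dimension zero are purely infinite}, C. R. Math. Acad. Sci. Soc. R. Can. \textbf{45} (2023).

\bibitem{KR1} E. Kirchberg and M. R{\o}rdam, \emph{Non-simple purely infinite $C^*$-algebras}, Amer. J. Math. \textbf{122} (2000), 637--666.

\bibitem{KR2} E. Kirchberg and M. R{\o}rdam, \emph{Infinite non-simple $C^*$-algebras: absorbing the Cuntz algebra $\mathcal O_\infty$}, Adv. Math. \textbf{167} (2002), 195--264.

\bibitem{KS} E. Kirchberg and A. Sierakowski, \emph{Filling families and strong pure infiniteness}, arXiv:1503.08519.

\bibitem{NTV} P. W. Ng, H. Thiel and E. Vilalta, \emph{The Global Glimm Property for $C^*$-algebras of topological dimension zero}, arXiv:2507.16261.

\bibitem{OAI} OpenAI, \emph{Weak pure infiniteness and $\mathcal O_\infty$ absorption}, preprint, September 25, 2026, github.com/openai/math.

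\bibitem{PR} C. Pasnicu and M. R{\o}rdam, \emph{Purely infinite $C^*$-algebras of real rank zero}, J. Reine Angew. Math. \textbf{613} (2007), 51--73.

\bibitem{Ro} M. R{\o}rdam, \emph{On the structure of simple $C^*$-algebras tensored with a UHF-algebra, II}, J. Funct. Anal. \textbf{107} (1992), 255--269.

\bibitem{To} H. Tominaga, \emph{On s-unital rings}, Math. J. Okayama Univ. \textbf{18} (1976), 117--134.

\end{thebibliography}

\end{document}
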